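\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bsA}{{\boldsymbol{A}}}
\newcommand{\bsB}{{\boldsymbol{B}}}
\newcommand{\bsD}{{\boldsymbol{D}}}
\newcommand{\bsH}{{\boldsymbol{H}}}
\newcommand{\bsQ}{{\boldsymbol{Q}}}
\newcommand{\bsR}{{\boldsymbol{R}}}
\newcommand{\bsX}{{\boldsymbol{X}}}
\newcommand{\bsY}{{\boldsymbol{Y}}}
\newcommand{\bsL}{{\boldsymbol{\Lambda}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dott}{\,\cdot\,}
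\newcommand{\lb}{\label}
\newcommand{\jb}[1]{\langle #1\rangle}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Massless Dirac Operators and the Witten Index]
{Spectral Shift Functions of Massless Dirac Operators at Zero Energy,
and a Short Proof of a Formula for the Witten Index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H_0=\alpha\cdot(-i\nabla)$ be the massless Dirac operator on $\bbR^n$,
$n\geq2$, let $H=H_0+V$ with a decaying matrix potential $V$, and let
$\bsD_\bsA=d/dt+H_0+b(t)V$, where $b$ passes from $0$ to $1$. Carey, Gesztesy,
Levitina, Nichols, Sukochev, and Zanin proved that the spectral shift function
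of $(H,H_0)$ has one-sided limits at zero, and that the resolvent regularized
Witten index of $\bsD_\bsA$ is
\[
W_{k,\mathrm r}(\bsD_\bsA)=[\xi(0_+;H,H_0)+\xi(0_-;H,H_0)]/2,
\quad k\geq\lceil n/2\rceil.
\]
We give a short proof of their theorem. One compactness argument shows that
$\exp(-2\pi i\xi(\lambda;H,H_0))\to1$ as $\lambda\to0$, in every dimension
$n\geq2$, whether or not zero is an eigenvalue or a resonance. No Green's
function estimates, regularized determinants, or classification of threshold
cases are needed. The proof requires less decay and less smoothness of $V$.
It also shows that both limits are integers, so that the index lies in
$\frac12\bbZ$.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction} \lb{s1}

The purpose of this note is to give a short proof of the main result,
Theorem~1.1, of the memoir \cite{CGLNSZ23} by Carey, Gesztesy, Levitina,
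Nichols, Sukochev, and Zanin. That theorem computes the Witten index of a
non-Fredholm operator built from massless Dirac operators. Its difficult part
is to show that a spectral shift function has one-sided limits at zero, a point
which lies inside the continuous spectrum and may be an eigenvalue, a
resonance, or both.

We first fix the operators. Let $n\geq2$, $N=2^{\lfloor(n+1)/2\rfloor}$, and let
$\alpha_1,\dots,\alpha_n$ be Hermitian $N\times N$ matrices with
$\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{j,k}I_N$. In
$\cH=[L^2(\bbR^n)]^N$ consider
\begin{equation}
H_0=\alpha\cdot(-i\nabla),\quad H=H_0+V,\quad
\dom(H)=\dom(H_0)=[W^{1,2}(\bbR^n)]^N.
\end{equation}
Our assumptions come in two parts.

\begin{hypothesis} \lb{h1.1}
$(i)$ $V$ is a measurable function on $\bbR^n$ with values in the Hermitian
$N\times N$ matrices, and $\|V(x)\|\leq C\jb{x}^{-\rho}$ a.e.\ for some
$\rho>n$. \\[1mm]
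$(ii)$ The entries of $V$ belong to $W^{n,\infty}(\bbR^n)$. The function
$b\in C^\infty(\bbR)$ is real-valued and bounded together with all its
derivatives, $b'\in L^1(\bbR)$, $b(-\infty)=0$, and $b(+\infty)=1$.
\end{hypothesis}

The assumptions of \cite[Theorem~1.1]{CGLNSZ23} are stronger. There $b$ is the
same, but $\rho>n+1$, the entries of $V$ lie in $W^{4n,\infty}(\bbR^n)$, and
\begin{equation} \lb{1.2}
V \text{ is $C^1$ outside a ball}, \quad
(x\cdot\nabla)V(x)\to0 \, \text{ as } |x|\to\infty.
\end{equation}

The family $A(t)=H_0+b(t)V$ joins $A_-=H_0$ to $A_+=H$. In
$L^2(\bbR;\cH)=[L^2(\bbR^{n+1})]^N$ set
\begin{equation}
\bsD_\bsA=\frac{d}{dt}+A(t),\quad
\bsH_1=\bsD_\bsA^*\bsD_\bsA^{},\quad \bsH_2=\bsD_\bsA^{}\bsD_\bsA^*,
\end{equation}
where $\dom(\bsD_\bsA)=[W^{1,2}(\bbR^{n+1})]^N$. The $k$th resolvent
regularized Witten index is
\begin{equation} \lb{1.4}
W_{k,\mathrm r}(\bsD_\bsA)=\lim_{\mu\downarrow0}\mu^k
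\tr\big((\bsH_1+\mu)^{-k}-(\bsH_2+\mu)^{-k}\big),
\end{equation}
provided the difference is of trace class and the limit exists.

The trace formula determines the spectral shift function of $(H,H_0)$ only up
to a constant. As in \cite{CGLNSZ23}, the constant is fixed by the trace class
approximations
\begin{equation} \lb{1.5}
P_\ell=\chi_{[-\ell,\ell]}(H_0),\quad V_\ell=P_\ell VP_\ell,\quad
\xi_\ell=\xi(\dott;H_0+V_\ell,H_0)\in L^1(\bbR),\quad \ell\in\bbN.
\end{equation}

In \cite{CGLNSZ23} the function $\xi(\dott;H,H_0)$ is expressed through a
regularized determinant of order $n+1$ and a correction term. The determinant
is controlled by Hankel function estimates, trace ideal bounds, a
classification of zero-energy eigenvalues and resonances, expansions in the
manner of \cite{JN01}, \cite{EGG21}, and a product formula. The correction term
requires estimates of multiple integrals, separately for odd and even $n$. We
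avoid all of this by applying the ordinary Fredholm determinant to the
approximations \eqref{1.5} and passing to the limit in $e^{-2\pi i\xi_\ell}$.

Section \ref{s2} states the results we quote. They are classical facts on trace
ideals and spectral shift functions, and Pushnitski's formula for trace class
perturbations. No result of \cite{CGLNSZ23} is used.

In Section \ref{s3} the Birman--Solomyak formula shows that $\xi_\ell$ is a
Cauchy sequence in a weighted $L^1$-space. Its limit is
$\xi=\xi(\dott;H,H_0)$.

In Section \ref{s4} we write $V=wUw$ with $w=\jb{x}^{-\rho/2}$, and put
$M(\lambda)=I+Uw(H_0-\lambda-i0)^{-1}w$. Wherever $M(\lambda)$ is invertible,
$\xi$ is continuous and
\begin{equation} \lb{1.6}
e^{-2\pi i\xi(\lambda)}
=\det\big(I-2\pi i|\lambda|\,UG(\lambda)M(\lambda)^{-1}\big).
\end{equation}
Here $|\lambda|G(\lambda)$ is the spectral density of $H_0$, multiplied by $w$
on both sides.

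Section \ref{s5} contains the main step. A compactness argument shows that
$M(\lambda)$ is invertible for small $\lambda\neq0$ and that the right-hand
side of \eqref{1.6} tends to $1$. A continuous function on $(0,\delta)$ whose
distance to $\bbZ$ tends to zero at $0$ must converge to an integer, so the
one-sided limits exist.

Section \ref{s6} passes to the limit in Pushnitski's formula and completes the
proof of the following theorem.

\begin{theorem} \lb{t1.2}
Assume Hypothesis \ref{h1.1}\,$(i)$. \\[1mm]
$(i)$ The functions $\xi_\ell$ converge in $L^1(\bbR;\jb{\nu}^{-n-1}d\nu)$ to a
spectral shift function $\xi(\dott;H,H_0)$ of the pair $(H,H_0)$. \\[1mm]
$(ii)$ This function is continuous in a punctured neighborhood of $0$. The
limits $\xi(0_\pm;H,H_0)$ exist and are integers. \\[1mm]
$(iii)$ Assume also Hypothesis \ref{h1.1}\,$(ii)$. Then the spectral shift
function $\xi(\dott;\bsH_2,\bsH_1)$, normalized to vanish on $(-\infty,0)$,
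exists and has $0$ as a right Lebesgue point, with value
$\xi_L(0_+;\bsH_2,\bsH_1)$. For every integer $k\geq\lceil n/2\rceil$ the index
\eqref{1.4} exists, and
\begin{equation} \lb{1.7}
W_{k,\mathrm r}(\bsD_\bsA)=\xi_L(0_+;\bsH_2,\bsH_1)
=[\xi(0_+;H,H_0)+\xi(0_-;H,H_0)]/2.
\end{equation}
In particular, $W_{k,\mathrm r}(\bsD_\bsA)\in\frac12\bbZ$.
\end{theorem}

The function $\xi(\dott;A_+,A_-)$ of \cite{CGLNSZ23} is by definition the limit
of $\xi_\ell$ in $L^1$ with weight $(1+|\nu|)^{-2\lfloor n/2\rfloor-2}$, so it
is the function in item $(i)$. Hence Theorem \ref{t1.2} contains
\cite[Theorem~1.1]{CGLNSZ23}. The integrality statement is not made there.
The continuity result \cite[Theorem~12.2]{CGLNSZ23} is recovered as well, see
Remark \ref{r5.6}.

The relation between $\xi(\dott;\bsH_2,\bsH_1)$ and $\xi(\dott;A_+,A_-)$ is due
to Pushnitski \cite{Pu08}. It was extended to relatively trace class
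perturbations in \cite{GLMST11}, applied to the Witten index in
\cite{CGPST17}, and extended in \cite{CLPS21} to a class that includes Dirac
operators in all dimensions. F\"urst and Kevo \cite{FK26} recently gave a heat
kernel proof of the underlying trace formula that allows unbounded
perturbations. In the non-Fredholm case the general index theorems of these
papers assume the existence of Lebesgue points at zero, or of a generalized
spectral flow. For the operators considered here, the only earlier verification
of this assumption known to us is \cite{CGLNSZ23}. Sources of individual ideas
are given in remarks, and Appendix \ref{sA} lists our notation.

\section{Some Background on Trace Ideals and Spectral Shift Functions} \lb{s2}

Besides H\"older's inequality we need two facts on trace ideals. First, for
$1\leq p<\infty$,
\begin{equation} \lb{2.1}
\jb{x}^{-a}\jb{\nabla}^{-c}\in\cB_p\big(L^2(\bbR^n)\big)
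\, \text{ if } \, p\min(a,c)>n,
\end{equation}
and in any dimension $f(x)g(-i\nabla)\in\cB_2$ if $f,g\in L^2$
\cite[Theorems~4.1, 4.5]{Si05}. Second, if bounded operators $X_\ell\to X$ and
$Y_\ell\to Y$ converge strongly, then \cite[Lemma~6.1.3]{Ya92}
\begin{equation} \lb{2.2}
\|X_\ell^{}KY_\ell^*-XKY^*\|_p\to0,\quad K\in\cB_p.
\end{equation}

A spectral shift function of a pair of self-adjoint operators $(S_2,S_1)$ is a
real-valued, locally integrable function $\xi(\dott;S_2,S_1)$ such that
$f(S_2)-f(S_1)\in\cB_1$ and
\begin{equation} \lb{2.3}
\tr(f(S_2)-f(S_1))=\int_\bbR f'(\nu)\xi(\nu;S_2,S_1)\,d\nu,
\quad f\in C_0^\infty(\bbR).
\end{equation}
Item $(i)$ below is due to Krein \cite[Sects.~8.2, 8.3]{Ya92}, item $(ii)$ to
Birman and Solomyak \cite{BS75}, and item $(iii)$ is in
\cite[Sect.~8.9]{Ya92}.

\begin{theorem} \lb{t2.1}
$(i)$ Let $S$ be self-adjoint and $W=W^*\in\cB_1$. Then $(S+W,S)$ has a unique
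integrable spectral shift function. For a branch of the argument that is
continuous in $\bbC_+$, and for a.e.\ $\lambda$,
\begin{equation} \lb{2.4}
\xi(\lambda;S+W,S)=\pi^{-1}\lim_{\varepsilon\downarrow0}
\arg\det\big(I+W(S-\lambda-i\varepsilon)^{-1}\big).
\end{equation}
$(ii)$ In the same situation, for $\varphi\in C_0^\infty(\bbR)$,
\begin{equation} \lb{2.5}
\int_\bbR\varphi(\nu)\xi(\nu;S+W,S)\,d\nu
=\int_0^1\tr\big(W\varphi(S+\tau W)\big)\,d\tau.
\end{equation}
$(iii)$ Let $S_1,S_2\geq0$ be self-adjoint, with
$(S_1+1)^{-m}-(S_2+1)^{-m}\in\cB_1$ for some $m\in\bbN$. Then $(S_2,S_1)$ has a
unique spectral shift function vanishing on $(-\infty,0)$. It belongs to
$L^1((0,\infty);(1+\lambda)^{-m-1}d\lambda)$. For all integers $k\geq m$ and all
$\mu>0$ the difference below is of trace class, and
\begin{equation} \lb{2.6}
\tr\big((S_1+\mu)^{-k}-(S_2+\mu)^{-k}\big)
=k\int_0^\infty\frac{\xi(\lambda;S_2,S_1)\,d\lambda}{(\lambda+\mu)^{k+1}}.
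\end{equation}
\end{theorem}

For $\lambda>0$ we write
\begin{equation} \lb{2.7}
(\cA\eta)(\lambda)=\frac1\pi\int_{-\lambda^{1/2}}^{\lambda^{1/2}}
\frac{\eta(\nu)\,d\nu}{(\lambda-\nu^2)^{1/2}}
=\frac1\pi\int_{-\pi/2}^{\pi/2}\eta\big(\lambda^{1/2}\sin\phi\big)\,d\phi.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{Pu08}}] \lb{t2.2}
Let $S$ be self-adjoint in $\cH$. Let $B(t)=B(t)^*\in\cB_1$ be continuously
differentiable in trace norm, with $\int_\bbR\|B'(t)\|_1\,dt<\infty$ and
$B(-\infty)=0$. Put $\bsD=d/dt+S+B(t)$ in $L^2(\bbR;\cH)$. Then the resolvents
of $\bsD\bsD^*$ and $\bsD^*\bsD$ differ by a trace class operator, and
\begin{equation}
\xi(\dott;\bsD\bsD^*,\bsD^*\bsD)=\cA\,\xi(\dott;S+B(+\infty),S)
\, \text{ a.e.\ on } (0,\infty).
\end{equation}
\end{theorem}

Finally, we use the Plemelj--Privalov theorem. If $\Phi$ is H\"older continuous
on $[-\ell,\ell]$ with values in a Banach space, then its Cauchy integral
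extends continuously from $\bbC_+$ to $\bbC_+\cup(-\ell,\ell)$, and
\begin{equation} \lb{2.9}
\int_{-\ell}^\ell\frac{\Phi(\nu)\,d\nu}{\nu-\lambda-i0}
=\mathrm{p.v.}\int_{-\ell}^\ell\frac{\Phi(\nu)\,d\nu}{\nu-\lambda}
+i\pi\Phi(\lambda),\quad|\lambda|<\ell.
\end{equation}
As for scalar functions, this follows by subtracting $\Phi(\Re z)$ from the
numerator in $\int\Phi(\nu)(\nu-z)^{-1}d\nu$ and using dominated convergence in
the variable $\nu-\Re z$.

\section{Powers of Resolvents and the Construction of $\xi(\dott;H,H_0)$}
\lb{s3}

Throughout Sections \ref{s3}--\ref{s5} we assume only Hypothesis
\ref{h1.1}\,$(i)$. Put $P_\infty=I$, $V_\infty=V$, $R_0=(H_0+i)^{-1}$, and, for
a bounded operator $W$,
\begin{equation}
[W]=\max_{1\leq j\leq n+1}\big\|WR_0^j\big\|_{(n+1)/j}.
\end{equation}
Since $H_0^2=-\Delta$, \eqref{2.1} gives $[V]<\infty$. Since $P_\ell$ commutes
with $R_0$, this and \eqref{2.2} give
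\begin{equation} \lb{3.2}
V_\ell\in\cB_1 \; (\ell\in\bbN),\quad [V_\ell]\leq[V],\quad
\lim_{\ell\to\infty}[V-V_\ell]=0.
\end{equation}

\begin{lemma} \lb{l3.1}
There is a constant $C$ such that, for every bounded $W$ and every convex
combination $W'$ of the operators $V_\ell$, $\ell\in\bbN\cup\{\infty\}$,
\begin{equation}
\big\|W(H_0+W'\pm i)^{-n-1}\big\|_1\leq C[W].
\end{equation}
\end{lemma}
\begin{proof}
The two choices of sign differ by a unitary factor on the right, so consider
$R=(H_0+W'+i)^{-1}$. For $m\geq1$ one has $R^m=R_0R^{m-1}-R_0W'R^m$. Start with
$WR^{n+1}$ and apply this identity $n+1$ times, always to the power of $R$ at
the right end of each term. Each step creates one factor $R_0$ and lowers that
power by at most one. The result is a sum of $2^{n+1}$ terms
\[
\pm\big(WR_0^{j_1}\big)\big(W'R_0^{j_2}\big)\cdots\big(W'R_0^{j_p}\big)Y,
\quad j_1,\dots,j_p\geq1,\quad j_1+\dots+j_p=n+1,
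\]
where $Y=R^m$ or $Y=W'R^m$ with $m\geq0$. Now apply H\"older's inequality, using
$[W']\leq[V]$ and $\|W'\|\leq\|V\|$.
\end{proof}

\begin{theorem} \lb{t3.2}
The sequence $\xi_\ell$ converges in $L^1(\bbR;\jb{\nu}^{-n-1}d\nu)$, and its
limit $\xi$ is a spectral shift function of $(H,H_0)$.
\end{theorem}
\begin{proof}
By uniqueness, $\xi_\ell-\xi_{\ell'}=\xi(\dott;H_0+V_\ell,H_0+V_{\ell'})$. If
$\varphi\in C_0^\infty(\bbR)$ and $|\varphi(\nu)|\leq\jb{\nu}^{-n-1}$, then
\eqref{2.5} and Lemma \ref{l3.1} give
$|\int\varphi\,(\xi_\ell-\xi_{\ell'})\,d\nu|\leq C[V_\ell-V_{\ell'}]$. Taking the
supremum over $\varphi$,
\begin{equation}
\int_\bbR|\xi_\ell(\nu)-\xi_{\ell'}(\nu)|\jb{\nu}^{-n-1}d\nu
\leq C[V_\ell-V_{\ell'}].
\end{equation}
By \eqref{3.2} the sequence is Cauchy.

To pass to the limit in \eqref{2.3}, it suffices to show that
$\|f(H)-f(\widetilde H)\|_1\leq C_f[W]$ for $f\in C_0^\infty(\bbR)$, where
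$\widetilde H=H_0+V_\ell$ and $W=V-V_\ell$. Put $R=(H+i)^{-1}$,
$\widetilde R=(\widetilde H+i)^{-1}$, $m=2n+1$, and $g(\nu)=(\nu+i)^mf(\nu)$.
Then
\[
f(H)-f(\widetilde H)=-g(H)\sum_{j=1}^mR^jW\widetilde R^{m+1-j}
+\big(g(H)-g(\widetilde H)\big)\widetilde R^m.
\]
In each term of the sum one exponent is at least $n+1$, so Lemma \ref{l3.1}
applies to that term or to its adjoint. For the last term, Duhamel's formula
gives
\[
\big\|\big(e^{itH}-e^{it\widetilde H}\big)\widetilde R^m\big\|_1
\leq|t|\,\big\|W\widetilde R^m\big\|_1\leq C|t|[W],
\]
and one integrates against the Fourier transform of $g$.
\end{proof}

\begin{remark}
Expansions like the one in Lemma \ref{l3.1} are used in
\cite[Sect.~2]{CLPS21}. In \cite{CGLNSZ23} the convergence of $\xi_\ell$ is
deduced from the double operator integral results of \cite{CGLNPS16}; formula
\eqref{2.5} replaces them here. \hfill$\diamond$
\end{remark}

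\section{Representing $e^{-2\pi i\xi}$ in Terms of a Fredholm Determinant}
\lb{s4}

Write $V=wUw$, where $w(x)=\jb{x}^{-\rho/2}$ and $U$ is bounded and
self-adjoint. Fix $\theta\in(0,1)$ with $\theta<(\rho-n)/2$, so that
$\jb{x}^\theta w\in L^2(\bbR^n)$. For $\omega\in S^{n-1}$ let
$\Pi(\omega)=(I_N+\alpha\cdot\omega)/2$. For $\nu\in\bbR$ define
$Z(\nu)\colon\cH\to[L^2(S^{n-1})]^N$ and $G(\nu)\colon\cH\to\cH$ by
\begin{align}
(Z(\nu)f)(\omega)&=(2\pi)^{-n/2}\,\Pi(\omega)\int_{\bbR^n}
e^{-i\nu\omega\cdot x}w(x)f(x)\,d^nx, \\
G(\nu)&=|\nu|^{n-2}Z(\nu)^*Z(\nu)\geq0,
\end{align}
where $|\nu|^0=1$ for all $\nu$.

\begin{lemma} \lb{l4.1}
The function $Z$ is bounded and H\"older continuous with exponent $\theta$ in
the Hilbert--Schmidt norm. The function $G$ is locally H\"older continuous on
all of $\bbR$ in trace norm, and $G(0)$ has rank at most $N$. For $f\in\cH$ and
every Borel set $J\subseteq\bbR$,
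\begin{equation} \lb{4.3}
\|\chi_J(H_0)wf\|^2=\int_J|\nu|\,(f,G(\nu)f)\,d\nu.
\end{equation}
\end{lemma}
\begin{proof}
The claims on $Z$, and hence the continuity of $G$, follow from the form of the
integral kernel and the bound
$|e^{-i\nu\omega\cdot x}-e^{-i\nu'\omega\cdot x}|
\leq2|\nu-\nu'|^\theta|x|^\theta$. The rank bound holds because $Z(0)f$ depends
only on $\int wf\,d^nx\in\bbC^N$. At the momentum $r\omega$, $r>0$, the symbol of
$H_0$ has the eigenvalues $\pm r$, with eigenprojections $\Pi(\pm\omega)$. Thus
\eqref{4.3} is Plancherel's theorem in polar coordinates, with the substitution
$\omega\mapsto-\omega$ for negative energies.
\end{proof}

For $z\in\bbC_+$ and $\ell\in\bbN$ put
\begin{equation} \lb{4.4}
T(z)=w(H_0-z)^{-1}w,\quad
T_\ell(z)=wP_\ell(H_0-z)^{-1}w=\int_{-\ell}^\ell\frac{|\nu|G(\nu)\,d\nu}{\nu-z}.
\end{equation}
By \eqref{2.9}, $T_\ell$ extends continuously in trace norm to
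$\bbC_+\cup(-\ell,\ell)$. The difference
$T(z)-T_\ell(z)=w(I-P_\ell)(H_0-z)^{-1}w$ is analytic across $(-\ell,\ell)$. At
a point $\lambda$ of this interval it is self-adjoint, with norm at most
$(\ell-|\lambda|)^{-1}$. Consequently, $T$ extends to a norm continuous function
on $\bbC_+\cup\bbR$, and $T_\ell\to T$ in norm, locally uniformly on $\bbR$. In
particular, $T(\lambda)$ is compact. Moreover,
\begin{equation} \lb{4.5}
T(\lambda)-T(\lambda)^*=T_\ell(\lambda)-T_\ell(\lambda)^*
=2\pi i|\lambda|G(\lambda),\quad-\ell<\lambda<\ell,
\end{equation}
so $T(0)$ is self-adjoint. Set
\begin{equation}
M=I+UT,\quad M_\ell=I+UT_\ell,\quad
\Omega=\{\lambda\in\bbR\,|\,\ker(M(\lambda))=\{0\}\}.
\end{equation}
By the Fredholm alternative, $M(\lambda)$ has a bounded inverse for
$\lambda\in\Omega$. Hence $\Omega$ is open.

\begin{theorem} \lb{t4.2}
The function $\xi$ has a continuous representative on $\Omega$, and
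\begin{equation} \lb{4.7}
e^{-2\pi i\xi(\lambda)}=s(\lambda)
:=\det\big(I-2\pi i|\lambda|\,UG(\lambda)M(\lambda)^{-1}\big),
\quad\lambda\in\Omega.
\end{equation}
\end{theorem}
\begin{proof}
Let $J\subset\Omega$ be a compact interval of positive length. For large $\ell$
the operators $M_\ell(\lambda)$, $\lambda\in J$, are invertible, and
$M_\ell^{-1}\to M^{-1}$ in norm, uniformly on $J$. Since $P_\ell w\in\cB_2$,
cyclicity of the determinant gives
\[
\det\big(I+V_\ell(H_0-z)^{-1}\big)=\det M_\ell(z),\quad z\in\bbC_+.
\]
The right-hand side is continuous and nonzero on $\bbC_+\cup J$, so the branch
of its argument in \eqref{2.4} extends continuously to $J$. Thus $\xi_\ell$ may
be taken continuous on $J$. Since
$\overline{\det M_\ell}=\det(I+UT_\ell^*)$, \eqref{4.5} yields
\[
e^{-2\pi i\xi_\ell(\lambda)}
=\frac{\det(I+UT_\ell(\lambda)^*)}{\det M_\ell(\lambda)}
=\det\big(I-2\pi i|\lambda|\,UG(\lambda)M_\ell(\lambda)^{-1}\big),
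\quad\lambda\in J.
\]
The factor $G(\lambda)$ is continuous in trace norm and independent of $\ell$.
Therefore $e^{-2\pi i\xi_\ell}\to s$ uniformly on $J$.

It follows that $s=e^{-2\pi i\varphi}$ with $\varphi$ real and continuous on
$J$, and that $\dist(\xi_\ell-\varphi,\bbZ)\to0$ uniformly. Since
$\xi_\ell-\varphi$ is continuous and $J$ is connected, there are integers
$m_\ell$ such that $\xi_\ell-\varphi-m_\ell\to0$ uniformly on $J$. But
$\xi_\ell\to\xi$ in $L^1(J)$ by Theorem \ref{t3.2}. Hence $m_\ell$ converges to
an integer $m$, and $\xi=\varphi+m$ a.e.\ on $J$.
\end{proof}

From now on $\xi$ denotes this representative.

\begin{remark}
Formula \eqref{4.7} is the Birman--Krein formula \cite{BK62} in stationary form,
and the computation for $\xi_\ell$ is the classical one
\cite[Sect.~8.4]{Ya92}. The number $s(\lambda)$ is the determinant of the
scattering matrix, but we do not need this. For a general method of recovering
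$\xi$ itself from scattering data, see \cite{Pu01}. \hfill$\diamond$
\end{remark}

\section{Analysis of $\xi(\dott;H,H_0)$ at Zero Energy} \lb{s5}

We begin with the difference quotient of $T$ at zero. Only its positivity and
the form of its unbounded part will matter.

\begin{lemma} \lb{l5.1}
For real $\lambda$ with $0<|\lambda|<1$ one has
\begin{equation} \lb{5.1}
T(\lambda)-T(0)=\lambda\big(\kappa(\lambda)G(0)+K(\lambda)\big),\quad
\kappa(\lambda)=\ln\big(\lambda^{-2}-1\big)+i\pi\sgn(\lambda),
\end{equation}
where $K$ is norm continuous on $(-1,1)$ and
\begin{equation} \lb{5.2}
(f,K(0)f)>0 \, \text{ whenever } \, G(0)f=0,\; f\neq0.
\end{equation}
\end{lemma}
\begin{proof}
Use \eqref{4.4} with $\ell=1$ and the identity
$(\nu-z)^{-1}-\nu^{-1}=z\nu^{-1}(\nu-z)^{-1}$. For $z\in\bbC_+$ this gives
$T(z)-T(0)=z(\kappa(z)G(0)+K(z))$, where
\begin{align*}
\kappa(z)&=\int_{-1}^1\frac{\sgn(\nu)\,d\nu}{\nu-z}, \\
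K(z)&=\int_{-1}^1\frac{\sgn(\nu)(G(\nu)-G(0))}{\nu-z}\,d\nu
+w(I-P_1)H_0^{-1}(H_0-z)^{-1}w.
\end{align*}
The function $\sgn(\nu)(G(\nu)-G(0))$ is H\"older continuous and vanishes at
$0$. By \eqref{2.9}, $K$ extends continuously to $(-1,1)$, and evaluating
$\kappa(\lambda+i0)$ gives \eqref{5.1}. If $G(0)f=0$, then \eqref{2.9} and
\eqref{4.3} give
\[
(f,K(0)f)=\int_\bbR|\nu|^{-1}(f,G(\nu)f)\,d\nu.
\]
The integrand is nonnegative. If it vanishes a.e., then $wf=0$ by \eqref{4.3},
so $f=0$.
\end{proof}

The next lemma replaces all threshold expansions.

\begin{lemma} \lb{l5.2}
There is $\delta>0$ such that $(-\delta,0)\cup(0,\delta)\subset\Omega$, and
\begin{equation} \lb{5.3}
\lim_{\lambda\to0}\big\|\lambda\,G(\lambda)M(\lambda)^{-1}\big\|_1=0.
\end{equation}
\end{lemma}
\begin{proof}
Consider real numbers $0\neq\lambda_j\to0$ and bounded sequences $f_j,g_j\in\cH$
with
\begin{equation} \lb{5.4}
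M(\lambda_j)f_j=\lambda_jg_j.
\end{equation}
We claim that a subsequence of $f_j$ converges to a vector $f$ with $G(0)f=0$,
and that $f=0$ if $g_j\to0$.

Indeed, $f_j+UT(0)f_j\to0$ and $T(0)$ is compact. Along a subsequence, therefore,
$f_j\to f$ with $f=-UT(0)f$. Put $h=T(0)f$. Then $Uh=-f$, and
$M(0)^*h=h+T(0)Uh=0$. Take the scalar product of $h$ with \eqref{5.4}, insert
\eqref{5.1}, and divide by $-\lambda_j$. The result is
\begin{equation} \lb{5.5}
\kappa(\lambda_j)\,(G(0)f,f_j)+(f,K(\lambda_j)f_j)=-(h,g_j).
\end{equation}
The second term and the right-hand side are bounded, while
$|\kappa(\lambda_j)|\to\infty$. Hence $(G(0)f,f)=0$, and so $G(0)f=0$ because
$G(0)\geq0$. The first term in \eqref{5.5} therefore vanishes for every $j$. If
$g_j\to0$, then \eqref{5.5} gives $(f,K(0)f)=0$, and $f=0$ by \eqref{5.2}. This
proves the claim.

By the claim, \eqref{5.4} is impossible with $\|f_j\|=1$ and $g_j\to0$. Hence
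there are $c,\delta>0$ such that $\|M(\lambda)u\|\geq c|\lambda|\|u\|$ for all
$u\in\cH$ and $0<|\lambda|<\delta$. Such $\lambda$ belong to $\Omega$, and
\begin{equation} \lb{5.6}
\big\|\lambda M(\lambda)^{-1}\big\|\leq c^{-1}.
\end{equation}

Now take any $0\neq\lambda_j\to0$ and any unit vectors $g_j$. By \eqref{5.6}
the vectors $f_j=\lambda_jM(\lambda_j)^{-1}g_j$ are bounded, so the claim gives
$G(0)f_j\to0$ along a subsequence. Since the sequences were arbitrary,
$\|\lambda G(0)M(\lambda)^{-1}\|\to0$ as $\lambda\to0$. Finally, by Lemma
\ref{l4.1},
\[
\big\|\lambda G(\lambda)M(\lambda)^{-1}\big\|_1
\leq c^{-1}\|G(\lambda)-G(0)\|_1
+N\big\|\lambda G(0)M(\lambda)^{-1}\big\|\to0. \qedhere
\]
\end{proof}

\begin{theorem} \lb{t5.3}
The function $\xi$ is continuous on $(-\delta,0)\cup(0,\delta)$. The limits
$\xi(0_\pm)$ exist and are integers.
\end{theorem}
\begin{proof}
By Theorem \ref{t4.2} and Lemma \ref{l5.2}, $\xi$ is continuous on both intervals
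and $e^{-2\pi i\xi(\lambda)}\to1$ as $\lambda\to0$. Thus
$\dist(\xi(\lambda),\bbZ)\to0$. By continuity, the integer nearest to
$\xi(\lambda)$ is constant for small $\lambda>0$, and likewise for small
$\lambda<0$.
\end{proof}

\begin{remark}
Arguing by compactness and contradiction is a familiar way to prove limiting
absorption principles. The positivity \eqref{5.2} is the counterpart of the
fact that terminates the threshold expansions in \cite{JK79},
\cite[Sect.~7]{EGG21}, and \cite[Sect.~10]{CGLNSZ23}. The point of Lemma
\ref{l5.2} is that it can be used without expanding $M(\lambda)^{-1}$. For
Schr\"odinger operators, trace norm limits of the scattering matrix at zero are
derived from such expansions in \cite[Proposition~3.5]{ACLR26}. The integrality
of $\xi(0_\pm)$ is what Levinson's theorem for radial potentials leads one to
expect. \hfill$\diamond$
\end{remark}

The rest of this section is not needed for Theorem \ref{t1.2}. It treats nonzero
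energies by a standard argument (cf.\ \cite{Ag75}, \cite[Sect.~4.7]{Ya92}).

\begin{corollary} \lb{c5.5}
If $\rho>n+1$, then $\xi$ is continuous at every $\lambda\neq0$ that is not an
eigenvalue of $H$.
\end{corollary}
\begin{proof}
We may take $\theta>1/2$. Suppose that $\lambda\neq0$ is not in $\Omega$, so that
$f=-UT(\lambda)f$ for some $f\neq0$. Then
$(T(\lambda)f,f)=-(T(\lambda)f,UT(\lambda)f)$ is real, and \eqref{4.5} gives
$Z(\lambda)f=0$. Hence $(f,G(\nu)f)=O(|\nu-\lambda|^{2\theta})$ near $\lambda$.
By \eqref{4.3} and the spectral theorem, $(H_0-\lambda-i\varepsilon)^{-1}wf$
converges as $\varepsilon\downarrow0$ to a vector $\psi\in\dom(H_0)$ with
$(H_0-\lambda)\psi=wf\neq0$. Then $V\psi=wUT(\lambda)f=-wf$, so
$H\psi=\lambda\psi$. Now apply Theorem \ref{t4.2}.
\end{proof}

\begin{remark} \lb{r5.6}
Assume $\rho>n+1$ and \eqref{1.2}. Then $H$ has no nonzero eigenvalues by
\cite[Theorem~2.3]{KOY15}, which \cite{CGLNSZ23} quotes for the same purpose.
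Hence $\xi$ is continuous on $\bbR\backslash\{0\}$. Next, write $V=v_1v_2$ with
$v_1=|V|^{1/2}$ and $v_2=\sgn(V)|V|^{1/2}$, and put $u_j=v_j/w$. Zero is a
regular point in the sense of \cite{CGLNSZ23} when $I+u_2T(0)u_1$ is injective.
Since $U=u_1u_2$, this means that $0\in\Omega$, and then $\xi\in C(\bbR)$.
Together with Theorem \ref{t5.3}, this is \cite[Theorem~12.2]{CGLNSZ23}.
\hfill$\diamond$
\end{remark}

\section{Analysis of $\xi(\dott;\bsH_2,\bsH_1)$ and the Witten Index} \lb{s6}

We now assume both parts of Hypothesis \ref{h1.1} and put $q=\lceil n/2\rceil$,
so that $n\leq2q\leq n+1$. Let $\cW^m=[W^{m,2}(\bbR^{n+1})]^N$ and
$\bsL=I-\Delta_{t,x}$. For $\ell\in\bbN\cup\{\infty\}$ define
\begin{align}
\begin{split}
&\bsD_0=\frac{d}{dt}+H_0,\quad\bsB_\ell=b(t)V_\ell,\quad
\bsD_\ell=\bsD_0+\bsB_\ell,\quad\dom(\bsD_\ell)=\cW^1, \\
&\bsH_{1,\ell}=\bsD_\ell^*\bsD_\ell^{},\quad
\bsH_{2,\ell}=\bsD_\ell^{}\bsD_\ell^*.
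\end{split}
\end{align}
Thus $\bsD_\infty=\bsD_\bsA$ and $\bsH_{j,\infty}=\bsH_j$.

\begin{lemma} \lb{l6.1}
If $r,r'\in\bbN$ and $r+r'=q+1$, then
$\bsQ_r:=\bsL^{-r}b'V\bsL^{-r'}\in\cB_1$.
\end{lemma}
\begin{proof}
Put $a=2r-3/4$ and $a'=2r'-3/4$, so that $a+a'=2q+1/2>n$. Up to bounded Fourier
multipliers on the left and on the right, $\bsQ_r$ equals
\[
\big(\jb{\partial_t}^{-3/4}\,b'\,\jb{\partial_t}^{-3/4}\big)\otimes
\big(\jb{\nabla}^{-a}\,V\,\jb{\nabla}^{-a'}\big).
\]
The first factor is a product of two Hilbert--Schmidt operators, because
$|b'|^{1/2}\in L^2(\bbR)$. In the second factor write
$V=\jb{x}^{-\gamma\rho}U\jb{x}^{-(1-\gamma)\rho}$ with $\gamma=a/(a+a')$. By
\eqref{2.1} it is then a product of operators in $\cB_{1/\gamma}$ and
$\cB_{1/(1-\gamma)}$.
\end{proof}

\begin{lemma} \lb{l6.2}
Fix $\mu>0$ and put $\bsR_{j,\ell}=(\bsH_{j,\ell}+\mu)^{-1}$. Then
$\bsR_{1,\ell}^q-\bsR_{2,\ell}^q\in\cB_1$ for all $\ell\in\bbN\cup\{\infty\}$,
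and these operators converge in trace norm to
$\bsR_{1,\infty}^q-\bsR_{2,\infty}^q$ as $\ell\to\infty$.
\end{lemma}
\begin{proof}
The projections $P_\ell$ are Fourier multipliers. Hence, on each $\cW^m$ with
$0\leq m\leq n$, the operators $\bsB_\ell$ are uniformly bounded and converge
strongly to $\bsB_\infty$. Since
$\bsD_0^*\bsD_0^{}=\bsD_0^{}\bsD_0^*=-\Delta_{t,x}$, it follows that
$\bsH_{j,\ell}=-\Delta_{t,x}+\bsY_{j,\ell}$ with domain $\cW^2$, where
\[
\bsY_{1,\ell}=\bsD_0^*\bsB_\ell+\bsB_\ell\bsD_0+\bsB_\ell^2,\quad
\bsY_{2,\ell}=\bsY_{1,\ell}+2b'V_\ell.
\]
For $0\leq m\leq n-1$, the maps $\bsY_{j,\ell}\colon\cW^{m+1}\to\cW^m$ are
uniformly bounded and converge strongly to $\bsY_{j,\infty}$. In particular,
\begin{equation} \lb{6.2}
\bsR_{j,\ell}-\bsR_{j,\infty}
=\bsR_{j,\ell}(\bsY_{j,\infty}-\bsY_{j,\ell})\bsR_{j,\infty}\to0
\, \text{ strongly in } \cW^0.
\end{equation}

Let $u=\bsR_{j,\ell}\,g$. The quadratic form of $\bsH_{j,\ell}$ gives
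$\|u\|_{\cW^1}\leq C\|g\|_{\cW^0}$, and the equation
$(\mu-\Delta_{t,x})u=g-\bsY_{j,\ell}\,u$ gives
\[
\|u\|_{\cW^{m+2}}\leq C(\|g\|_{\cW^m}+\|u\|_{\cW^{m+1}}),\quad0\leq m\leq n-1,
\]
with $C$ independent of $\ell$. By induction, the maps
$\bsR_{j,\ell}\colon\cW^m\to\cW^{m+2}$ are uniformly bounded for these $m$. Since
$2q-2\leq n-1$, the operators
\[
\bsX_{j,\ell,r}=\big(\bsL^r\bsR_{j,\ell}^r\big)^*,\quad1\leq r\leq q,
\]
are uniformly bounded on $\cW^0$. On the dense subspace $\cW^{2r}$ they equal
$\bsR_{j,\ell}^r\bsL^r$, so by \eqref{6.2} they converge strongly to
$\bsX_{j,\infty,r}$. Finally, with $r'=q+1-r$,
\[
\bsR_{1,\ell}^q-\bsR_{2,\ell}^q
=2\sum_{r=1}^q\bsR_{1,\ell}^r\,b'V_\ell\,\bsR_{2,\ell}^{r'}
=2\sum_{r=1}^q(\bsX_{1,\ell,r}P_\ell)\,\bsQ_r\,(\bsX_{2,\ell,r'}P_\ell)^*.
\]
Both assertions now follow from Lemma \ref{l6.1} and \eqref{2.2}.
\end{proof}

By Lemma \ref{l6.2} and Theorem \ref{t2.1}\,$(iii)$, the function
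$\xi(\dott;\bsH_2,\bsH_1)$ exists, and \eqref{2.6} holds for $(\bsH_2,\bsH_1)$
and all $k\geq q$.

\begin{theorem} \lb{t6.3}
One has $\xi(\lambda;\bsH_2,\bsH_1)=(\cA\xi)(\lambda)$ for a.e.\ $\lambda>0$.
\end{theorem}
\begin{proof}
By scaling,
\[
\int_{\nu^2}^\infty(\lambda-\nu^2)^{-1/2}(1+\lambda)^{-q-1}d\lambda
=c_q\jb{\nu}^{-2q-1}\leq c_q\jb{\nu}^{-n-1}.
\]
Hence Tonelli's theorem and Theorem \ref{t3.2} show that $\cA\xi_\ell\to\cA\xi$ in
the space $L^1((0,\infty);(1+\lambda)^{-q-1}d\lambda)$. For finite $\ell$,
Theorem \ref{t2.2} applies to $S=H_0$ and $B(t)=b(t)V_\ell$. With \eqref{2.6} it
gives
\[
\tr\big(\bsR_{1,\ell}^q-\bsR_{2,\ell}^q\big)
=q\int_0^\infty\frac{(\cA\xi_\ell)(\lambda)\,d\lambda}{(\lambda+\mu)^{q+1}},
\quad\mu>0.
\]
Let $\ell\to\infty$, using Lemma \ref{l6.2}, and compare with \eqref{2.6} for
$(\bsH_2,\bsH_1)$. The function $\eta=\xi(\dott;\bsH_2,\bsH_1)-\cA\xi$ then
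satisfies $\int_0^\infty\eta(\lambda)(\lambda+\mu)^{-q-1}d\lambda=0$ for all
$\mu>0$. Repeated differentiation at $\mu=1$ shows that the finite measure
$\eta(\lambda)(1+\lambda)^{-q-1}d\lambda$ annihilates all polynomials in
$(1+\lambda)^{-1}$. By the Weierstrass theorem, $\eta=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Items $(i)$ and $(ii)$ are Theorems \ref{t3.2} and \ref{t5.3}. For item $(iii)$
put $c_0=[\xi(0_+)+\xi(0_-)]/2$. Theorem \ref{t5.3} and the second formula in
\eqref{2.7} give
\begin{equation} \lb{6.3}
\lim_{\lambda\downarrow0}(\cA\xi)(\lambda)=c_0.
\end{equation}
By Theorem \ref{t6.3}, $0$ is therefore a right Lebesgue point of
$\xi(\dott;\bsH_2,\bsH_1)$, with value $c_0$. Let $k\geq q$. The kernel
$k\mu^k(\lambda+\mu)^{-k-1}$ has integral one over $(0,\infty)$, so \eqref{2.6}
gives
\[
\mu^k\tr\big((\bsH_1+\mu)^{-k}-(\bsH_2+\mu)^{-k}\big)-c_0
=\int_0^\infty\frac{k\mu^k}{(\lambda+\mu)^{k+1}}
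\big((\cA\xi)(\lambda)-c_0\big)\,d\lambda.
\]
For fixed $\varepsilon>0$ the integral over $(\varepsilon,\infty)$ is
$O(\mu^k)$. The integral over $(0,\varepsilon)$ is at most
$\sup_{(0,\varepsilon)}|\cA\xi-c_0|$ in modulus. Letting $\mu\downarrow0$ and then
$\varepsilon\downarrow0$, and using \eqref{6.3}, proves \eqref{1.7}.
\end{proof}

\begin{remark}
For smoother potentials, the statements of Lemma \ref{l6.2} and Theorem
\ref{t6.3} are in \cite{CLPS21} and \cite[Sect.~12]{CGLNSZ23}, and the plan of
taking limits in Pushnitski's formula comes from there. Splitting off strongly
convergent bounded factors follows \cite[Sect.~3]{Pu08}, which treats first
powers of the resolvent. The last step above is the Abelian argument of
\cite{CGPST17}, in the easy case where one-sided limits exist.
\hfill$\diamond$
\end{remark}

\appendix
\section{Notational Conventions} \lb{sA}

Scalar products $(\dott,\dott)$ are linear in the second argument. The operator
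norm is $\|\cdot\|$. The Schatten--von Neumann ideals are $\cB_p$, with norms
$\|\cdot\|_p$, and $\det$ is the Fredholm determinant on $I+\cB_1$. Functions are
identified with the corresponding multiplication operators. Operators in $\cH$
act in $L^2(\bbR;\cH)$ pointwise in $t$.

We write $\bbC_+=\{z\in\bbC\,|\,\Im z>0\}$, $\jb{x}=(1+|x|^2)^{1/2}$,
$\jb{\nabla}=(I-\Delta_x)^{1/2}$, and $\jb{\partial_t}=(I-\partial_t^2)^{1/2}$.
The characteristic function of a set $J$ is $\chi_J$. The point $0$ is a right
Lebesgue point of $\eta$, with value $\eta_L(0_+)$, if
$\varepsilon^{-1}\int_0^\varepsilon|\eta(\lambda)-\eta_L(0_+)|\,d\lambda\to0$ as
$\varepsilon\downarrow0$.

\end{document}
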